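# A short proof of Koszul duality for quasi-split real groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the Bezrukavnikov–Vilonen theorem, which is Soergel's conjecture for quasi-split real groups. The structure theorem on each side follows from the action of one operator on an explicit filtration. The endomorphism theorem follows from a birationality argument with one $K$-type.

## 1. Introduction

Let $G_{\mathbb R}$ be a quasi-split real form of a connected complex semisimple group $G$, with Cartan involution $\theta$ and $K=G^\theta$. Let $\mathcal M$ be a block of finite-length $(\mathfrak g,K)$-modules with regular integral generalized infinitesimal character.

Vogan duality [V2, AdC] attaches to $\mathcal M$ an involution $\check\theta$ of the dual group $\check G$, with fixed group $\check K$, and a dual block $\check{\mathcal M}$. As in [BV], we take $\check{\mathcal M}$ to be principal. Thus it is the block of the constant sheaf among $\check K$-equivariant perverse sheaves on the flag variety $\mathcal B$ of $\check G$. Let $\check{\mathcal D}\subset D^b_{\check K}(\mathcal B)$ be the triangulated subcategory it generates. Let $L$ be the direct sum of its simple objects, and put $A=\operatorname{Ext}^\bullet(L,L)$.

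**Theorem** ([BV, Theorems 5.1 and 5.2]).

**(a)** *$\mathcal M$ is equivalent to the category of finite-dimensional nilpotent $A$-modules. The endomorphism ring of the sum of the pro-projective covers of its simple objects is the completion $\hat A=\prod_i A^i$.*

**(b)** *The dg algebra $R\mathrm{Hom}(L,L)$ is formal. Hence $\check{\mathcal D}$ is the category of perfect dg modules over $(A,0)$, with simple perverse sheaves going to summands of the free module.*

**(c)** *$A$ is non-negatively graded with finite-dimensional components, and $A^0$ is semisimple. Its center contains the graded ring $S^{W_1}\otimes_{R^W}R$ (notation in §2), which is the ring $\mathcal O(\mathfrak B)^{\mathfrak S}$ of [BV].*

**Previous proofs.** Soergel proved the complex case [S1] and stated the conjecture [S2]. Bezrukavnikov and Vilonen proved the theorem by extending his method. On the representation side they use the Kostant–Rallis theorem, a Cohen–Macaulay argument, a case analysis of intertwining functors, and Vogan's character duality. On the sheaf side they use pointwise purity, localization in codimension one, and a check of groups of small rank.

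Ionov and Yun [IY] gave a second proof, through Matsuki duality, free-monodromic tilting sheaves, and a check of groups of split rank one. Larson and Romanov [LR] reproved the sheaf half for connected $\check K$ without reduction to small rank, using parity sheaves and torus localization.

**What is new.** The contribution here is the proof. We keep the plan of [S1, BV], which is to embed both sides in one category of bimodules, and replace its main steps.

1. We use injective modules, which are explicit principal series and their wall-crossings. Full faithfulness of translation then follows from the tensor identity (Lemma 4). The same operator proves full faithfulness for sheaves (Lemma 7), in an argument related to [Gi, LR].
2. The singular endomorphism ring is computed from the Harish-Chandra homomorphism of a $K$-type of multiplicity one (Proposition 5). Such homomorphisms are classical [BGG, V1, De]; compare also [BV, §4.6]. We observe that only the *fraction field* of the image is needed. That field is determined by the conjugacy of generic principal series.
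3. One explicit ring $\Lambda$ covers all isogeny types. Generation of the dual block by closed orbits follows at the end by counting.

None of the tools listed above for [BV] and [IY] is used. The representation-theoretic input that we add is the textbook irreducibility criterion in (F3) below.

## 2. Preliminaries

### 2.1. Notation

Fix a real Borel subalgebra $\mathfrak b=\mathfrak h\oplus\mathfrak n$ with $\mathfrak h$ stable under $\theta$, and put $\mathfrak a=\mathfrak h^{-\theta}$. We declare the roots in $\mathfrak n$ to be **negative**. Then $-\theta$ permutes the simple roots, and $\rho\in\mathfrak a^*=(\mathfrak h^*)^{-\theta}$. The real Weyl group is $W^\theta$, which acts faithfully on $\mathfrak a^*$.

Put $R=\mathbb C[\mathfrak h^*]$ and $S=\mathbb C[\mathfrak a^*]$, with linear functions in degree 2. Write $r\mapsto\bar r$ for the restriction $R\to S$. A hat denotes completion at the augmentation ideal of $R^W$. The half-sum of positive coroots $\check\rho\in\mathfrak h\subset R$ satisfies
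$$\overline{w\check\rho}\ne\overline{v\check\rho}\qquad(v\in W^\theta,\ w\in W,\ w\neq v),\tag{1}$$
as one sees by evaluating at $v\rho$.

Let $\mathsf Q\subset\mathsf X\subset\mathsf P$ be the root, character and weight lattices of $G$. Let $\lambda\in\mathsf P$ be the dominant regular infinitesimal character of $\mathcal M$, in Harish-Chandra's normalization.

From now on, $G_{\mathbb R}$ and $K$ denote their preimages in the simply connected cover of $G$. The category $\mathcal M$ remains a block, and $\mathsf X$ and $\check G$ keep their meaning. Let $\tilde G_{\mathbb R}\supset G_{\mathbb R}$ and $\tilde K\supset K$ be obtained in the same way from the adjoint group.

Let $M\subset\tilde M$ be the centralizers of $\mathfrak a$ in $K$ and $\tilde K$. Their character groups are $\mathsf P/(1-\theta)\mathsf X$ and $\mathsf P/(1-\theta)\mathsf Q$, and $\tilde K/K=\tilde M/M$ is a finite abelian group. Each $d\in\mathsf P\cap\mathfrak a^*$ gives characters $\delta_d$ of $M$ and $\tilde\delta_d$ of $\tilde M$. All characters with zero differential arise this way. We let $\mathfrak h$ act on them by zero.

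For $\xi\in\mathsf P$, let $e^\xi$ be the corresponding $(\mathfrak h,M)$-module. Write $\operatorname{Ind}$ for normalized induction from the Borel subgroup. For $\nu\in\mathfrak a^*$, let $\pi(d,\nu)=\operatorname{Ind}(\tilde\delta_d\otimes\nu)$, a principal series of $\tilde G_{\mathbb R}$.

### 2.2. Quoted results

We use the decomposition theorem, the Białynicki-Birula decomposition, standard structure theory, and the following facts.

**(F1)** (Casselman; [Wa, §§3.8, 4.1].) Every simple $(\mathfrak g,K)$-module embeds in a principal series. Frobenius reciprocity gives
$$\operatorname{Hom}(V,\operatorname{Ind}Y)=\operatorname{Hom}_{\mathfrak h,M}(V/\mathfrak nV,\,Y\otimes\mathbb C_{-\rho}),$$
where $M$ acts trivially on $\mathbb C_{-\rho}$. The Jacquet functor $\mathcal J(V)=\bigcup_k(V/\mathfrak n^kV)^*$ is exact on modules of finite length, and its values are locally $\mathfrak b$-finite.

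**(F2)** (The induced character formula and Bruhat's theorem; [Kn, Chs. VII, X], [V1, Ch. 4].) The modules $\pi(d,\nu)$ and $\pi(d',\nu')$ have the same composition factors if and only if $(\tilde\delta_d,\nu)$ and $(\tilde\delta_{d'},\nu')$ are $W^\theta$-conjugate. For regular imaginary $\nu$, the module $\pi(d,\nu)$ is simple.

**(F3)** (Fine $K$-types and $R$-groups; [BGG], [V1, §§4.3–4.4].) Some $K$-type has multiplicity one in $\operatorname{Ind}_M^K\delta_d$. The module $\pi(d,0)$ is simple if the stabilizer of $\tilde\delta_d$ in $W^\theta$ is generated by *good* reflections. These are the reflections in restrictions of complex roots, and in real roots $\alpha$ with $\langle d,\check\alpha\rangle$ even.

**(F4)** (Translation functors; [S1], [BG, Props. 1.4, 2.8, 3.1, 3.5].) For dominant $\xi\in\mathsf P$, let $\mathcal C_\xi$ be the category of unions of finite-length modules with generalized infinitesimal character $\xi$. It is $R^{W_\xi}$-linear, because $z\mapsto z(\xi+\cdot)$ identifies the completed center of $U(\mathfrak g)$ with $\widehat{R^{W_\xi}}$.

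For a simple reflection $s$, obtain $\lambda_s$ from $\lambda$ by setting the coefficient of the $s$-th fundamental weight to zero. The translation functors $t_s:\mathcal C_\lambda\to\mathcal C_{\lambda_s}$ and $T:\mathcal C_\lambda\to\mathcal C_0$ are exact, with exact two-sided adjoints $t_s^*$ and $T^*$. They satisfy:

- **(T1)** $t_s$ is $R^s$-linear, and $T$ factors through $t_s$.
- **(T2)** The unit and counit induce isomorphisms $R\otimes_{R^s}Y\to t_st_s^*Y\to\operatorname{Hom}_{R^s}(R,Y)$. Here $R$ acts on the middle term through $t_s^*Y$.

These are general facts about $\mathfrak g$-modules.

**(F5)** (The definition of the dual block; [V2], [AdC, especially §10].) The simple objects of $\mathcal M$ and of $\check{\mathcal M}$ are indexed by the same finite set of parameters. The dual involution is $\operatorname{Ad}(e^{\pi i\lambda}\phi(j))$, where $\phi$ is the Langlands parameter of any simple module in $\mathcal M$.

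**(F6)** (Sullivan's criterion, in the form [DH, Main Theorem].) Suppose a dg algebra over a field has an endomorphism acting on each $H^n$ by $c^n$, where $c\neq0$ is not a root of unity. Then it is formal.

### 2.3. The dual group and the ring $\Lambda$

The dual torus $\check H$ has Lie algebra $\mathfrak h^*$ and cocharacter lattice $\mathsf X$. Let $\check\theta_0$ be the pinned involution of $\check G$ acting on $\mathfrak h^*$ by $-\theta$.

Suppose $\mathcal M$ contains $\operatorname{Ind}(\delta_de^\lambda)$. Its Langlands subquotient has the parameter of the character $\delta_de^\lambda$. The Langlands correspondence for tori gives $\phi(j)=e^{-\pi i(d+\lambda)}\check\theta_0$. By (F5), the dual involution is
$$\check\theta=\operatorname{Ad}(e^{-\pi id})\circ\check\theta_0.\tag{2}$$

Until Step 2 of §6, we let $d\in\mathsf P\cap\mathfrak a^*$ be arbitrary and *define* $\check\theta$ and $\check K$ by (2). The torus $C\subset\check H$ with Lie algebra $\mathfrak a^*$ has centralizer $\check H$, so it is a maximal torus of $\check K$. The stabilizers of $\tilde\delta_d$ and $\delta_d$ are
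$$W_0=\{v\in W^\theta: d-vd\in(1-\theta)\mathsf Q\},\qquad W_1=\{v\in W^\theta: d-vd\in(1-\theta)\mathsf X\}.$$

**Lemma 1.** *The groups $W_1$ and $W_0$ are the images in $W$ of $N_{\check K}(C)$ and $N_{\check K^0}(C)$. The module $\pi(d,0)$ is simple.*

*Proof.* Both images lie in $W^\theta$. The Tits lift $\dot v$ of $v\in W^\theta$ is fixed by $\check\theta_0$. So $e^{2\pi ix}\dot v$ is fixed by $\check\theta$ exactly when
$$(1+\theta)x+\tfrac12(d-vd)\in\mathsf X .$$
Apply $1-\theta$, whose kernel is the image of $1+\theta$. We see that such an $x\in\mathfrak h^*$ exists exactly when $v\in W_1$.

In the simply connected cover of $\check G$, the same computation gives $W_0$. There the fixed group is connected, by Steinberg's theorem, and so it maps onto $\check K^0$. This proves the first claim.

In particular, $W_0$ is generated by reflections of $\mathfrak a^*$. Each is either the reflection in the restriction of a complex root, or is $s_\alpha$ with $\alpha$ conjugate under $W^\theta$ to a real simple root. In the second case $\mathbb Z\alpha\cap(1-\theta)\mathsf Q=2\mathbb Z\alpha$, because $-\theta$ permutes the simple roots. Since $d-s_\alpha d=\langle d,\check\alpha\rangle\alpha$, the reflection is good. Now apply (F3). ∎

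Thus $W_0$ is normal in $W_1$. Define a ring of operators on $S$:
$$\Lambda=\bigoplus_{v\in W_1/W_0}v\cdot\operatorname{End}_{S^{W_0}}(S)\ \subset\ \operatorname{End}_{\mathbb C}(S).$$
The sum is direct, since its terms are semilinear for distinct automorphisms of $S^{W_0}$. The ring $\Lambda$ contains $S$ and is a finite $R^W$-algebra. Its completion $\hat\Lambda$ has the same description as a ring of operators on $\hat S$.

For $v\in W^\theta$, let $\Lambda_v$ be the $(R,\Lambda)$-bimodule $\Lambda$ on which $r\in R$ acts by left multiplication by $\overline{vr}$. A *word* is a tuple $\mathbf w=(v;s_1,\dots,s_n)$, where $v\in W^\theta$ and the $s_i$ are simple reflections of $W$. Put
$$B_{\mathbf w}=R\otimes_{R^{s_n}}\cdots\otimes_{R^{s_2}} R\otimes_{R^{s_1}}\Lambda_v .$$
Both sides of the theorem will be described by these bimodules.

## 3. A formal lemma

Let $\mathcal C$ be an $R$-linear additive category. Suppose we are given linear functors $T:\mathcal C\to\mathcal C_0$ and $t_s:\mathcal C\to\mathcal C_s$, with two-sided adjoints $t_s^*$, satisfying (T1) and (T2). These conditions are preserved on passing to opposite categories.

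Put $\Theta_s=t_s^*t_s$. The ring $R$ acts on $TN$ through $N$, so $T$ gives maps
$$\tau(N,N'):\operatorname{Hom}(N,N')\to\operatorname{Hom}_R(TN,TN').$$

**Lemma 2.** (a) *$\tau(N,\Theta_sN')$ is bijective if and only if $\tau(\Theta_sN,N')$ is.*

(b) *Given objects $N_v$ for $v\in W^\theta$, put $N_{\mathbf w}=\Theta_{s_n}\cdots\Theta_{s_1}N_v$. Assume:*

- **(A)** *There is $I\in\mathcal C_0$ with $\operatorname{End}(I)=\Lambda$, and there are isomorphisms $TN_v\cong I$ under which $r\in R$ acts as $\overline{vr}$.*
- **(B)** *Every $\tau(N_{\mathbf w},N_v)$ is bijective.*

*Then $\operatorname{Hom}(I,T-)$, as a functor to $(R,\Lambda)$-bimodules, is fully faithful on the $N_{\mathbf w}$ and sends $N_{\mathbf w}$ to $B_{\mathbf w}$. The same holds with $\hat\Lambda$ and $\hat B_{\mathbf w}$.*

*Proof.* By (T1) and (T2), the unit and counit identify $T\Theta_sN$ with $R\otimes_{R^s}TN$ and with $\operatorname{Hom}_{R^s}(R,TN)$. By adjunction, both maps in (a) are therefore identified with the single map
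$$\operatorname{Hom}(t_sN,t_sN')\to\operatorname{Hom}_{R^s}(TN,TN').$$

For (b), part (a) and (B) show that every $\tau(N_{\mathbf w},N_{\mathbf w'})$ is bijective. The formula $T\Theta_sN=R\otimes_{R^s}TN$ shows that $TN_{\mathbf w}$ is a finite sum of copies of $I$, and that $\operatorname{Hom}(I,TN_{\mathbf w})=B_{\mathbf w}$. Finally, $\operatorname{Hom}(I,-)$ is fully faithful on such sums. ∎

## 4. Harish-Chandra modules

Let $E=\mathbb C[\mathfrak a]$, with $\mathfrak a$ acting by differentiation and $M$ acting trivially. It is an $S$-module with $E^*=\hat S$, and every nonzero element of $S$ acts on it surjectively. For $\xi\in\mathsf P$, put
$$I(d,\xi)=\operatorname{Ind}(\delta_de^\xi\otimes E).$$
The ring $S$ acts on this module through $E$. A central element $z\in U(\mathfrak g)$ acts as the function $\nu\mapsto z(\xi+\nu)$. Since $z(w\lambda+\nu)=z(\lambda+w^{-1}\nu)$,
$$r\in R\ \text{ acts on }\ I(d,w\lambda)\ \text{ as }\ \overline{wr}\in S.\tag{3}$$

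For a finite-dimensional $\mathfrak g$-module $F$, the tensor identity reads $F\otimes\operatorname{Ind}Y=\operatorname{Ind}(F\otimes Y)$. So a $\mathfrak b$-stable flag in $F$ filters $F\otimes I(d,\xi)$ by the modules $I(d,\xi+\eta)$, where $\eta$ runs over the weights of $F$. Lower weights give submodules.

Select the terms with a given infinitesimal character, exactly as for Verma modules [Hu, Ch. 7]. This gives $TI(d,\lambda)=I(d,0)$ and $t_sI(d,w\lambda)=I(d,w\lambda_s)$. For $ws<w$ it also gives an exact sequence
$$0\to I(d,w\lambda)\to\Theta_sI(d,ws\lambda)\to I(d,ws\lambda)\to0.\tag{4}$$

Put $J_v=I(v^{-1}d,\lambda)$ and $J_{\mathbf w}=\Theta_{s_n}\cdots\Theta_{s_1}J_v$. We will apply Lemma 2 to these objects in $\mathcal C_\lambda^{\mathrm{op}}$.

**Lemma 3.** *The $J_{\mathbf w}$ are injective in $\mathcal C_\lambda$. Every simple object of $\mathcal C_\lambda$ embeds in some $J_{\mathbf w}$, for some $d$.*

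*Proof.* Let $V\in\mathcal C_\lambda$ have finite length. By Frobenius reciprocity, $\operatorname{Hom}(V,I(d,\lambda))$ is an $M$-isotypic part of the generalized $(\rho-\lambda)$-weight space of $\mathcal J(V)^{\mathfrak n}$.

The simple subquotients of $\mathcal J(V)$ are lowest weight modules with infinitesimal character $-\lambda$. Their lowest weights have the form $\rho-w\lambda\geq\rho-\lambda$. So $\mathfrak n$ kills the whole generalized $(\rho-\lambda)$-weight space of $\mathcal J(V)$. By (F1), $\operatorname{Hom}(-,I(d,\lambda))$ is exact, and so $I(d,\lambda)$ is injective. The exact self-adjoint functors $\Theta_s$ preserve injectives.

By (F1), a simple module embeds in some $I(d,w\lambda)$. By (4) and induction on $\ell(w)$, this embeds in some $J_{\mathbf w}$. ∎

**Lemma 4** (condition (B)). *Let $J=I(d,\lambda)$. For every $N\in\mathcal C_\lambda$, the map $\operatorname{Hom}(J,N)\to\operatorname{Hom}_R(TJ,TN)$ is bijective.*

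*Proof.* Let $F$ be the simple module of highest weight $\lambda$. The submodule $TJ\subset F^*\otimes J$ comes from the $\mathfrak n$-fixed line of $F^*$, whose annihilator is $\mathfrak nF$. Hence the counit $\epsilon:T^*TJ\to J$, which comes from evaluation $F\otimes F^*\to\mathbb C$, is induced by $F\to F/\mathfrak nF=e^\lambda$. So $\epsilon$ is surjective, and its kernel is filtered by the $I(d,w\lambda)$ with $w\neq1$.

Consider the endomorphism
$$D=\check\rho_{\,T^*TJ}-T^*T(\check\rho_J)$$
of $T^*TJ$, where a subscript names the module on which $\check\rho\in R$ acts. By (3), $D$ acts on the subquotient $I(d,w\lambda)$ as $\overline{w\check\rho}-\overline{\check\rho}$. This is zero for $w=1$, and by (1) it is surjective for $w\ne1$. Hence $\epsilon$ is the cokernel of $D$.

Under $\operatorname{Hom}(TJ,TN)=\operatorname{Hom}(T^*TJ,N)$, the map $Tf$ corresponds to $f\epsilon$. The maps commuting with $\check\rho$ correspond to the maps $g$ with $gD=0$. Each such $g$ equals $f\epsilon$ for a unique $f$. ∎

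**Proposition 5** (condition (A)).

(a) *$\operatorname{Hom}(I(d',0),I(d,0))=0$ unless $\delta_{d'}\in W^\theta\delta_d$.*

(b) *For $v\in W^\theta$, there is an isomorphism $I(v^{-1}d,0)\cong I(d,0)$ carrying the action of each $a\in S$ to that of $va$.*

(c) *$\operatorname{End}(I(d,0))^{\mathrm{op}}=\hat\Lambda$, compatibly with the maps from $S$.*

*Proof.* The $(\mathfrak g,\tilde K)$-module $\tilde I(d)=\operatorname{Ind}(\tilde\delta_d\otimes E)$ restricts to $I(d,0)$. Twisting it by a character of $\tilde K/K=\tilde M/M$ twists $\tilde\delta_d$ by that character. Decomposing under $\tilde K/K$ therefore gives
$$\operatorname{Hom}_{\mathfrak g,K}(I(d',0),I(d,0))=\bigoplus_{d''}\operatorname{Hom}_{\mathfrak g,\tilde K}(\tilde I(d''),\tilde I(d)),\tag{5}$$
where $\tilde\delta_{d''}$ runs over the extensions of $\delta_{d'}$ to $\tilde M$. By Lemma 1, every composition factor of $\tilde I(d)$ is $\pi(d,0)$. So by (F2), a term of (5) vanishes unless $\tilde\delta_{d''}\in W^\theta\tilde\delta_d$. This proves (a).

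*Reduction to one $K$-type.* By (F3), choose a $K$-type $\mu$ of multiplicity one in $\operatorname{Ind}_M^K\delta_d$. It also has multiplicity one for each $W^\theta$-conjugate of $\delta_d$. On all $(\mathfrak g,\tilde K)$-modules, the exact functor $\Phi=\operatorname{Hom}_K(\mu,-)$ is represented by
$$P_\mu=U(\mathfrak g)\otimes_{U(\mathfrak k)}\operatorname{Ind}_K^{\tilde K}\mu .$$
It takes values in modules over $\mathcal H=\operatorname{End}(P_\mu)^{\mathrm{op}}$.

The kernel and cokernel of $P_\mu\otimes_{\mathcal H}\Phi V\to V$ are killed by $\Phi$. Hence, if $\Phi$ kills no nonzero subquotient of $V$ or of $V'$, then
$$\operatorname{Hom}_{\mathfrak g,\tilde K}(V,V')=\operatorname{Hom}_{\mathcal H}(\Phi V,\Phi V').\tag{6}$$
This applies to all the modules $\tilde I(vd)$.

For an $\mathfrak a$-module $Y$, the compact picture of $\operatorname{Ind}(\tilde\delta_d\otimes Y)$ is $\operatorname{Ind}_{\tilde M}^{\tilde K}(\tilde\delta_d)\otimes Y$. Here $\mathfrak g$ acts by matrices with entries in $S$ that do not depend on $Y$. So $\Phi$ of this module is $Y$, with $\mathcal H$ acting through a homomorphism $\gamma_d:\mathcal H\to S$ independent of $Y$.

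By (F2), $\pi(d,\nu)$ and $\pi(vd,v\nu)$ have the same composition factors. Their one-dimensional images under $\Phi$ therefore agree, which gives
$$\gamma_{vd}=v\circ\gamma_d.\tag{7}$$
In particular, $\Gamma=\gamma_d(\mathcal H)$ is contained in $S^{W_0}$.

*The rings $\Gamma$ and $S^{W_0}$ have the same fraction field.* The ring $\Gamma$ contains the image $\overline{R^W}$ of the center of $U(\mathfrak g)$, so $\mathfrak a^*/W_0\to\operatorname{Spec}\Gamma$ is finite and surjective. Let $\nu$ be regular imaginary, and let $\nu'$ have the same image in $\operatorname{Spec}\Gamma$.

By (6), the simple module $\pi(d,\nu)$ is isomorphic to the composition factor of $\pi(d,\nu')$ that contains $\mu$. The two principal series have the same $K$-multiplicities, so they are isomorphic. By (F2), $\nu'\in W_0\nu$. Such $\nu$ are Zariski dense, so the map has degree one.

Since $\hat S$ is a domain, it follows that $\operatorname{End}_\Gamma(\hat S)=\operatorname{End}_{S^{W_0}}(\hat S)$. These operators are continuous, and so are transposes of operators on $E=\Phi\tilde I(d)$. Transposing (6) and using (7), we get
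$$\operatorname{Hom}_{\mathfrak g,\tilde K}(\tilde I(v^{-1}d),\tilde I(d))=v^{-1}\cdot\operatorname{End}_{S^{W_0}}(\hat S).\tag{8}$$

The operator $v^{-1}$ in (8) gives the isomorphism in (b). For (c), take $d'=d$ in (5). The nonzero terms are the spaces (8), one for each coset of $W_0$ in $W_1$. So the action of $\operatorname{End}(I(d,0))^{\mathrm{op}}$ on $\operatorname{Hom}_K(\mu,I(d,0))^*=\hat S$ identifies this ring with $\hat\Lambda$. ∎

## 5. Sheaves

Replace $\check G$ by its adjoint quotient and $\check K$ by its image. This does not change $W_0$ or $W_1$. Nor does it change the principal block of the derived category, on which the finite central kernel acts trivially. Now $\check H^{\check\theta}$ is connected, because $\check\theta$ permutes a basis of the characters of $\check H$. So $\check K\cap\check H=C$ and $\pi_0(\check K)=W_1/W_0$.

Let $\mathcal B\to\mathcal B_s$ be the $\mathbb P^1$-fibration of type $s$. Take $\mathcal C,\mathcal C_s,\mathcal C_0$ to be the $\check K$-equivariant derived categories of $\mathcal B,\mathcal B_s,\mathrm{pt}$, with morphism spaces $\operatorname{Ext}^\bullet$. Take $t_s$ and $T$ to be the direct images. The rings $R=H^*_{\check G}(\mathcal B)$ and $R^s=H^*_{\check G}(\mathcal B_s)$ act by cup product. Then (T1) is clear, and (T2) is the projective bundle formula together with its Verdier dual.

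The $C$-fixed points of $\mathcal B$ are the points $x_w=w\check B$ for $w\in W$, where $\check B$ is the standard Borel subgroup. The class $r\in R$ restricts to $\overline{wr}\in H_C^*(x_w)=S$.

For $v\in W^\theta$, the Borel subgroup $x_v$ is $\check\theta$-stable, so the orbit $O_v=\check Kx_v$ is closed. Put $N_v=\mathbb C_{O_v}$. By base change, $N_{\mathbf w}=f_*\mathbb C_Z$, where
$$Z=\{(y_0,\dots,y_n)\in O_v\times\mathcal B^n:\ y_{i-1},y_i\text{ have the same image in }\mathcal B_{s_i}\}$$
and $f$ is the last projection. The variety $Z$ is smooth and projective.

**Lemma 6.** *Condition (A) holds, with $I$ the direct image to a point of the constant sheaf on $Y=\check K/C$.*

*Proof.* The map $Y\to O_v$, $kC\mapsto kx_v$, has affine spaces as fibers. So $TN_v\cong I$, with $r$ acting by $\overline{vr}\in S=H^*_{\check K}(Y)$.

The group $\pi_0(\check K)$ permutes the components $Y_u$ of $Y$ simply transitively, where $u\in W_1/W_0$. Restriction identifies $S$ with each $H_u=H^*_{\check K^0}(Y_u)$. Under this identification, $a\in H^*_{\check K^0}(\mathrm{pt})=S^{W_0}$ acts on $H_u$ by $u^{-1}a$.

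Since $Y$ has only even cohomology, $I$ is $\check K^0$-equivariantly a sum of shifted constant sheaves. Therefore
$$\operatorname{Ext}^\bullet(I,I)=\operatorname{End}_{S^{W_0}}\Big(\bigoplus_uH_u\Big)^{\pi_0(\check K)}=\bigoplus_u\operatorname{Hom}_{S^{W_0}}(H_1,H_u)=\Lambda .$$
This identification is the action on the invariants $H^*_{\check K}(Y)=S$, so it respects products and the subring $S$. ∎

**Lemma 7.** *Condition (B) holds.*

*Proof.* Fix $N_{\mathbf w}=f_*\mathbb C_Z$ and any $v\in W^\theta$. Put $x=x_v$ and $Z_x=f^{-1}(x)$. The right adjoint of restriction of equivariance from $\check K$ to $C$ commutes with direct images, and it sends the skyscraper $\mathbb C_x$ to $N_v$. So adjunction identifies
$$\operatorname{Ext}^\bullet(N_{\mathbf w},N_v)\to\operatorname{Ext}^\bullet(TN_{\mathbf w},TN_v)$$
with the push-forward $H^C_*(Z_x)\to H^C_*(Z)$ in equivariant Borel–Moore homology. The maps commuting with $\check\rho$ form the kernel of
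$$D=f^*\check\rho-\overline{v\check\rho}$$
on $H^C_*(Z)$. It suffices to show that $H_*^C(Z_x)$ maps isomorphically onto this kernel.

The regular cocharacter $2v\rho$ of $C$ has finitely many fixed points on $\mathcal B$, hence on $Z$. Choose its sign so that the attracting cell of $x$ in $\mathcal B$ is $\{x\}$. Then $Z_x$ and $U=Z\setminus Z_x$ are unions of Białynicki-Birula cells of $Z$. All their homology is even, so the sequence
$$0\to H^C_*(Z_x)\to H^C_*(Z)\to H^C_*(U)\to0$$
is exact.

The operator $D$ kills the first term. The last term is filtered by copies of $S$, one for each cell. If the fixed point of a cell lies over $x_w$, then $D$ acts on that copy by $\overline{w\check\rho}-\overline{v\check\rho}$. For cells in $U$ we have $w\neq v$, so $D$ is injective on $H_*^C(U)$ by (1). ∎

## 6. Proof of the theorem

Apply Lemma 2 on both sides. The $B_{\mathbf w}$ are finitely generated modules over the finite $R^W$-algebra $R\otimes_{R^W}\Lambda^{\mathrm{op}}$, so their Hom spaces commute with completion. We obtain isomorphisms, compatible with composition,
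$$\operatorname{Hom}(J_{\mathbf w'},J_{\mathbf w})\cong\operatorname{Hom}(\hat B_{\mathbf w},\hat B_{\mathbf w'})\cong\operatorname{Ext}^\bullet(N_{\mathbf w},N_{\mathbf w'})^\wedge.\tag{9}$$

**Step 1: an equivalence for each $d$.** Let $\mathcal M_d$ consist of the finite-length modules whose composition factors embed in modules $J_{\mathbf w}$ built from $d$.

Suppose a composition factor of $J_{\mathbf w}$ embeds in a module $J'_{\mathbf w'}$ built from $d'$. Injectivity gives a nonzero map $J_{\mathbf w}\to J'_{\mathbf w'}$. By Lemmas 4 and 2(a), it remains nonzero under $T$. By Proposition 5(a), $\delta_d$ and $\delta_{d'}$ are conjugate, so $d$ and $d'$ give the same family of modules. Together with Lemma 3, this shows that each $\mathcal M_d$ is a sum of blocks, and that every block lies in some $\mathcal M_d$.

By the decomposition theorem, each $N_{\mathbf w}$ is a sum of shifted simple perverse sheaves. Let $L_d$ be the sum of those that occur, each taken once, and put $A_d=\operatorname{Ext}^\bullet(L_d,L_d)$.

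Choose a finite set of words such that $N=\bigoplus N_{\mathbf w}$ contains all these sheaves and $J=\bigoplus J_{\mathbf w}$ contains all simple objects of $\mathcal M_d$. Choose an idempotent of $N$ cutting out one shifted copy of each summand of $L_d$. It generates the unit two-sided ideal of $\operatorname{Ext}^\bullet(N,N)$. So by (9) it cuts out of $J$ an injective cogenerator $J'$ with $\operatorname{End}(J')^{\mathrm{op}}=\hat A_d$.

The algebra $A_d$ is finite over $R^W$ and non-negatively graded, with $A_d^0$ semisimple. Hence $\hat A_d=\prod_iA_d^i$. By Morita theory for locally finite categories [Ga, Ch. IV], the functor $V\mapsto\operatorname{Hom}(V,J')^*$ is an equivalence from $\mathcal M_d$ to finite-dimensional $\hat A_d$-modules. These are the finite-dimensional nilpotent $A_d$-modules. In particular, $\mathcal M_d$ has as many simple objects as $L_d$ has simple summands.

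**Step 2: identifying the blocks.** For an irreducible representation $\chi$ of $\pi_0(\check K)$, let $\mathbb C_\chi$ be the constant sheaf on $\mathcal B$ with equivariant structure $\chi$. Take a word whose simple reflections form a reduced expression of the longest element. Then $\pi_0(Z)=\pi_0(\check K)$, and $Z\to\pi_0(Z)\times\mathcal B$ is surjective. By the decomposition theorem, every $\mathbb C_\chi$ occurs in $L_d$, up to shift.

Each $\mathbb C_\chi$ maps nontrivially to $\mathbb C_{O_1}$, since stabilizers on $O_1$ are connected. Each simple summand $L'$ of $L_d$ has $TL'\neq0$ by faithfulness, so $\operatorname{Ext}^\bullet(\mathbb C_\chi,L')\neq0$ for some $\chi$. Thus the summands of $L_d$ are linked by nonzero Ext groups, and they include the constant sheaf.

It follows that $\mathcal M_d$ is a single block. It also follows that $L_d$ lies in the principal block, because different blocks are orthogonal in the derived category. Indeed, a block is generated by its standard objects and also by its costandard objects, and $\operatorname{Ext}^\bullet$ from a standard to a costandard object vanishes unless their parameters agree.

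Now choose $d$ with $\mathcal M=\mathcal M_d$. This block contains $\operatorname{Ind}(\delta_de^\lambda)$, so (2) is its dual involution and $L_d$ is a summand of $L$. By Step 1 and (F5), $L_d$ and $L$ have the same number of simple summands. Hence $L_d=L$ and $A_d=A$.

This proves the equivalence in (a). The sum of the pro-projective covers corresponds to $\hat A$, so its endomorphism ring is $\hat A^{\mathrm{op}}$. Verdier duality preserves the principal block and gives $A^{\mathrm{op}}\cong A$. This completes (a).

**Step 3: part (c).** The claims about the grading were noted in Step 1. By the Leray–Hirsch theorem, $H^*_{\check K}(\mathcal B)=S^{W_1}\otimes_{R^W}R$. This ring maps to the center of $A$ by cup product, preserving degrees. The map is injective, since the constant sheaf occurs in $L$.

**Step 4: part (b).** Write $N=f_*\mathbb C_Z$, where $Z$ is now the disjoint union of the varieties for the chosen words. These data are defined over a number field $k$. Identify $\mathbb C$ with $\overline{\mathbb Q}_\ell$ and compute $R\mathrm{End}(N)$ using $\ell$-adic sheaves over $\bar k$. Choose $\sigma\in\operatorname{Gal}(\bar k/k)$ whose cyclotomic character $q$ has infinite order. It acts on a cofibrant model of this dg algebra.

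For each word, the equivariant cohomology of the corresponding variety is $R\otimes_{R^{s_n}}\cdots\otimes_{R^{s_1}}S$. This ring is generated by first Chern classes of equivariant line bundles, which we may assume are defined over $k$. So $H^*_{\check K}(Z)$ is even, and $\sigma$ acts on $H^{2i}_{\check K}(Z)$ by $q^{-i}$.

The algebra $\operatorname{Ext}^\bullet(N,N)$ acts faithfully on $H^*_{\check K}(Z)$. Indeed, $T$ is faithful on $N$, the object $TN$ is a sum of shifts of $I$, and $\Lambda$ acts faithfully on $H_{\check K}^*(I)=S$. Hence $\operatorname{Ext}^\bullet(N,N)$ is even, and $\sigma$ acts on its degree $2i$ part by $q^{-i}$. By (F6), $R\mathrm{End}(N)$ is formal.

The summands of $N$ generate $\check{\mathcal D}$. So, as a dg category, $\check{\mathcal D}$ is the category of perfect modules over $(\operatorname{Ext}^\bullet(N,N),0)$. There $L$ is a sum of shifted summands of the free module, and its endomorphism dg algebra is $(A,0)$. Since $L$ also generates $\check{\mathcal D}$, part (b) follows. ∎

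The equivalence of graded derived categories in [BV, Corollary 5.3] is a formal consequence of the theorem. By construction, (9) intertwines wall-crossing with push–pull along $\mathcal B\to\mathcal B_s$, since both become $R\otimes_{R^s}-$.
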